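# Sharp rate of convergence of the direct recursive identification algorithm for the Preisach model with Markov input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the direct recursive algorithm that identifies the density of a Preisach model from a random input with $N+1$ levels. Rachinskii and Ruderman proved that it converges exponentially, with a guaranteed rate of order at most $N^{-8}$. Under the same assumptions, we improve their estimate by a factor of order $N^2$. For Markov inputs with a positive Lipschitz transition density, we show that the mean square rate equals $(\gamma+o(1))N^{-4}\ln N$ and that the almost sure rate is at least as large. The constant $\gamma$ is explicit and equals $1/2$ for the Bernoulli input. We also prove that the shortest identification time over all Markov inputs is of order $N^3$.

## 1. Introduction

The Preisach model represents a hysteretic input-output relationship as a weighted sum of relays. To identify the model is to find the weights, which form its density function. The classical method [8] reads them off a family of reversal curves produced by a designed input. When the input cannot be designed, or the data cannot be stored, one uses a recursive method instead.

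Tan and Baras [13] studied recursive schemes based on the output and on its increments, and gave excitation conditions for their convergence. The direct recursive algorithm of Ruderman [10] (see also [11]) spreads the error of each output increment evenly over the relays that have just switched. Rachinskii and Ruderman [9, Theorem 4.2] proved that, for a wide class of Markov inputs with $N+1$ levels, its error almost surely decays at an exponential rate
$$
\lambda\ge \frac{T_{**}}{32N_0T_*},\qquad N_0=\binom{N+3}{4}. \tag{1.1}
$$
Here $T_*$ and $T_{**}$ are the stationary means of $T$ and $1/(1+T)$, and $T$ is the time needed for every triangle of the mesh to occur as a switching region. Since $T\ge N^2/2$, the right side of (1.1) never exceeds $3N^{-8}$. I know of no better published estimate for this problem, and of no estimate in the opposite direction.

The algorithm is an instance of the Kaczmarz method [6]. Rates for that method are known for independent rows [12] and for cyclic order [14], and stochastic gradient methods with Markov data have been analyzed in terms of the mixing time [3]. These results do not determine the rate in our setting, where the rows depend on the memory of the model and the step size is not small.

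After some preparation (Section 2), we show that the factor $32N_0$ in (1.1) can be replaced by $CN^2$, with an absolute constant $C$ and no further assumptions (Section 3). The main result (Section 4) concerns inputs obtained by discretizing a positive Lipschitz transition density. For these inputs the mean square rate $\mu$ satisfies
$$
\lambda\ge\mu=(\gamma+o(1))\frac{\ln N}{N^4},\qquad N\to\infty,
$$
with an explicit $\gamma>0$. The logarithm comes from small input increments, which switch long thin strips of relays. Thus the rate is set by these strips rather than by the triangles that define $T$. In Section 5 we evaluate $\gamma$ for the Bernoulli input of [9] and find an input of optimal order.

## 2. Decrease of the error and the switching region

The input $X_k$ takes the values $0,\dots,N$. Relays are indexed by the nodes of
$$\Pi=\{p=(a,b)\in\mathbb Z^2:\ 0\le a<b\le N\},\qquad M=|\Pi|=N(N+1)/2.$$
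The relay $(a,b)$ is off if $X_k\le a$, is on if $X_k\ge b$, and otherwise keeps its state. We call $b-a$ its *width*. This is the discrete model of [9], with thresholds $(a+\frac12)/N$ and $(b-\frac12)/N$.

The state $S_k$ is the set of relays that are on. Initial states are the usual staircase states, that is, those produced by a finite prehistory that visits $0$ and $N$. The state determines $X_k$, and
$$
(a,b)\in S_k\ \Longrightarrow\ (a',b')\in S_k\quad\text{for all nodes with } a'\le a,\ b'\le b. \tag{2.1}
$$
The reflection $x\mapsto N-x$ exchanges upward with downward steps and "on" with "off". We often treat only one of two symmetric cases.

Let $\Omega_k=S_k\triangle S_{k+1}$ be the switching region of step $k$. Put $u_k=|\Omega_k|^{-1/2}\mathbf 1_{\Omega_k}$, with $u_k=0$ if $\Omega_k=\emptyset$. The error $E_k=\hat\rho_k-\rho\in\mathbb R^\Pi$ between the estimated and the true density obeys
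$$
E_{k+1}=E_k-r_ku_k,\qquad r_k=\langle u_k,E_k\rangle .
$$
We use the Euclidean norm and normalize $\|E_0\|=1$. As in [9],
$$
\|E_k\|^2-\|E_{k+1}\|^2=r_k^2,\qquad \sum_k r_k^2\le1. \tag{2.2}
$$

For a time-homogeneous Markov input, define
$$
\lambda=-\limsup_{k\to\infty}\frac{\ln\|E_k\|}{k},\qquad
\mu=-\lim_{k\to\infty}\frac{\ln \sup\mathbb E\|E_k\|^2}{2k},\qquad
\Gamma=\sup\mathbb E\sum_{k\ge0}\|E_k\|^2 .
$$
The suprema are over $S_0$ and $E_0$, and the limit exists by submultiplicativity. We call $\Gamma$ the *identification time*. The next lemma is a standard integral inequality; see [7, Theorem 8.1].

**Lemma 2.1.** *We have $\mathbb E\|E_k\|^2\le e^{1-k/\Gamma}$ and, almost surely, $\lambda\ge\mu\ge1/(2\Gamma)$.*

*Proof.* Suppose $\Gamma<\infty$. The function $v(t)=\mathbb E\|E_{\lfloor t\rfloor}\|^2$ is nonincreasing, and the Markov property gives $\int_t^\infty v\le\Gamma v(t)$. Hence $\Gamma v(t+\Gamma)\le\int_t^\infty v\le\Gamma e^{-t/\Gamma}$. For any $\Gamma$ and any $\mu'<\mu$, the series $\sum e^{2\mu'k}\|E_k\|^2$ has finite mean, so $\lambda\ge\mu'$ almost surely. ∎

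The *triangle* of a node is $\Lambda_{ab}=\{(a',b'):a\le a'<b'\le b\}$; it is empty if $a\ge b$. Step $k$ *creates* $\Lambda_p$ if $\Omega_k=\Lambda_p$. The Everett function of a vector $E$ is $F(p)=\langle\mathbf 1_{\Lambda_p},E\rangle$, and $F_k$ denotes that of $E_k$. We have $E=DF$, where
$$
(DF)(a,b)=F(a,b)-F(a+1,b)-F(a,b-1)+F(a+1,b-1),\qquad \|D\|\le4. \tag{2.3}
$$
For $a\le d<b$, define the *strip* $\Sigma(a;d,b)=\Lambda_{ab}\setminus\Lambda_{ad}$. It contains at least $b-a$ nodes, and
$$
\tfrac12(b-d)(b-a)\le|\Sigma(a;d,b)|\le(b-d)(b-a). \tag{2.4}
$$

We next express the wiping-out rule [8] in terms of strips. For $b>X_k$, let $A(b)$ be the minimum of the input since it was last at least $b$. The function $A$ is nonincreasing. An upward step from $x$ to $y$ switches the relays $(a,b)$ with $x<b\le y$ and $a\ge A(b)$. Let $x=d_0<\dots<d_n=y$ be such that $A=a_i$ on $(d_{i-1},d_i]$, where $a_1>\dots>a_n$. Then $\Omega_k$ is the disjoint union of the strips $\Sigma(a_i;d_{i-1},d_i)$.

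The pairs $(a_i,d_{i-1})$ and $(a_i,d_i)$ that belong to $\Pi$ are the *corners* of the step. Strips and corners of downward steps are defined by reflection. For every $G\in\mathbb R^\Pi$,
$$
\langle u_k,DG\rangle=|\Omega_k|^{-1/2}\sum_{\text{corners }p}\pm G(p). \tag{2.5}
$$

**Lemma 2.2.** *(a) If $(a,d)$ is a corner of step $k$, then there is $t\le k$ such that $X_t,\dots,X_k\in[a,d]$ and both $a$ and $d$ occur among $X_t,\dots,X_{k+1}$.*

*(b) The first $k$ steps have at most $4(k+N)$ corners in total.*

*Proof.* (a) Since its last visit to $a_i=A(d_{i-1}+1)$, the input has stayed in $[a_i,d_{i-1}]$. For $0<j<n$ we have $A(d_j)\ne A(d_j+1)$. So the last input value that was at least $d_j$ equals $d_j$, and the input has stayed in $[a_j,d_j]$ since then. Finally, $d_0=X_k$ and $d_n=X_{k+1}$.

(b) Initially $A$ takes at most $N$ values. An upward step with $n$ strips removes at least $n-1$ values and adds none. A downward step adds at most one. Hence the upward steps have at most $k+N$ strips in total, and so do the downward steps. Each strip has at most two corners. ∎

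## 3. Estimation of the rate for a general Markov input

In this section $C$ and $c$ are absolute positive constants. We assume only that, from every initial state, every triangle is almost surely created. Then $X_k$ is irreducible. The state is $\emptyset$ at each visit to $0$, so $\Lambda_p$ is created with a deterministic long-run frequency $\nu_p>0$. Put $q=\min_p\nu_p\le 1/M$. Let $H=\max_{x,y}\mathbb E_x t_y$, where $t_y$ is the hitting time of the level $y$.

**Lemma 3.1.** *(a) $H\le 4/(q(N+1))$.*

*(b) If $N\ge31$, the time $T$ needed to create all triangles satisfies $\mathbb E[1/T]\le C/(NH)$ for every initial state.*

*Proof.* Both parts use the fact that $\Lambda_{ab}$ can be created only by a step between $a$ and $b$.

(a) Let $P$ be the transition matrix of the input and $\pi$ its stationary law. For $x\neq y$, put $\phi(z)=\mathbb P_z(t_x<t_y)$. Then
$$
\frac12\sum_{z,w}\pi(z)P(z,w)(\phi(z)-\phi(w))^2=\pi(x)\,(1-P\phi(x))=\frac1{\mathbb E_xt_y+\mathbb E_yt_x}.
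$$
The last equality is the commute time identity, which holds for every irreducible finite chain [1, Chapter 2]. Each pair of levels is joined by steps of total frequency at least $q$. Keeping only the pairs that contain $x$ or $y$, we find that the left side is at least $\frac q2(1+\frac{N-1}2)$.

(b) Let $H=\mathbb E_xt_y$ and $\phi(z)=1-\mathbb E_zt_y/H\in[0,1]$. The process $\phi(X_k)-k/H$ is a martingale up to $t_y$. Hence, starting from $z$, the probability that $\phi(X_k)\ge\delta$ for some $k\le sH$ is at most $(\phi(z)+s)/\delta$, for $0<\delta\le1$.

Fix $s\in(0,1)$. If at least half of the levels satisfy $\phi\ge\sqrt s$, put $U=\{x\}$ and $V=\{\phi\ge\sqrt s\}$. Otherwise put $U=\{\phi<\sqrt s\}$ and $V=\{y\}$. In both cases, a passage from $U$ to $V$ takes at most $sH$ steps with conditional probability at most $2\sqrt s$.

By time $T$ the input has made at least $(N+1)/2$ steps between $U$ and $V$. It has therefore completed $n=\lfloor (N+1)/4\rfloor$ successive passages from $U$ to $V$. If $T\le nsH/2$, at least half of them take at most $sH$ steps. Thus
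$$\mathbb P(T\le nsH/2)\le2^n(2\sqrt s)^{n/2}=(64s)^{n/4}.$$
Since $n\ge8$, integration gives $\mathbb E[nH/(2T)]\le128$. ∎

**Theorem 3.2.** *The identification time satisfies $\Gamma\le CN^3H/q$. Consequently, almost surely,*
$$
\lambda\ge\mu\ge c\,q^2/N^2 .
$$
*Under the hypotheses of [9, Theorem 4.2], almost surely,*
$$
\lambda\ge \frac{c\,T_{**}}{N^2\,T_*}. \tag{3.1}
$$

The proof uses a Poisson equation, a familiar device in stochastic approximation [2]. The point is that its solution depends only weakly on the memory of the model.

*Proof.* Let $h_p(S)$ be the mean number of steps needed to create $\Lambda_p$ from the state $S$, and let $g_p(S)=h_p(S)-h_p(\emptyset)$.

**Dependence on the state.** Drive two states with the same input level by the same input. By (2.1), a step from $a$ to $b$ creates $\Lambda_{ab}$ if and only if $a=0$ or the relay $(a-1,b)$ is on. This relay can differ in the two copies only while the input has stayed in $[a,b-1]$. Downward steps are symmetric.

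So the copies can disagree about creating $\Lambda_{ab}$ at step $k$ only if $X_0,\dots,X_k\ne0$ and the interval spanned by $X_0,\dots,X_{k+1}$ equals $[a,b]$ for the first time. Call such a step *exceptional* for $(a,b)$. Each node has at most one exceptional step. At most $N$ nodes have one, because the intervals are nested.

By Kac's formula, there is a state from which $\Lambda_p$ is created twice in mean time at most $2/q$. From any state, we can reach the level of this state and then couple the two copies. At least one of the two creations is common to both. Hence $h_p\le H+2/q\le4/q$.

Let $\xi_p(S)$ be the probability, starting from $S$, that $\Lambda_p$ is created at its exceptional step. For $S'$ with the same level as $S$, the coupling gives $h_p(S')\le h_p(S)+4\xi_p(S)/q$. Also $h_p(S)\le H+h_p(\emptyset)$ and $h_p(\emptyset)\le H+\max_{S'}h_p(S')$. With Lemma 3.1(a), this yields
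$$
|g_p(S)|\le H+\frac4q\,\xi_p(S),\qquad \sum_p|g_p(S)|\le\frac{6N}q. \tag{3.2}
$$

**The Poisson equation.** Fix $p$, and write $I_k=\mathbf 1\{\Omega_k=\Lambda_p\}$, $g_k=g_p(S_k)$ and $Z_k=F_k(p)$. Then
$$|Z_k|\le\sqrt M,\qquad |Z_{k+1}-Z_k|\le\sqrt M|r_k|,\qquad I_kZ_{k+1}=0.$$
Let $\mathbb E_k$ denote conditional expectation given the input up to time $k$. From $h_p(S_k)=1+\mathbb E_k[(1-I_k)h_p(S_{k+1})]$ we obtain
$$
\mathbb EZ_k^2=\mathbb E[g_kZ_k^2-g_{k+1}Z_{k+1}^2]+\mathbb E[(1-I_k)g_{k+1}(Z_{k+1}^2-Z_k^2)]+h_p(\emptyset)\,\mathbb E[I_kZ_k^2].
$$
Here $I_kZ_k^2\le MI_kr_k^2$ and $|Z_{k+1}^2-Z_k^2|\le2\sqrt M|r_kZ_{k+1}|+Mr_k^2$.

Put $\mathcal J=\mathbb E\sum_{k\le n}\|F_k\|^2$, and note that $\|F_n\|^2\le M^2\le M/q$. Summing over $p$ and $k<n$, and using (2.2), (3.2) and the Cauchy–Schwarz inequality, we get
$$
\mathcal J\le\frac{CNM}q+2HM\sqrt{\mathcal J}+\frac{8\sqrt M}q\,\mathbb E\sum_k|r_k|\sum_p\xi_p(S_{k+1})|F_{k+1}(p)|. \tag{3.3}
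$$

If $\Lambda_p$ is created at step $j>k$, then $|F_{k+1}(p)|\le\sqrt M\sum_{i=k+1}^j|r_i|$. Therefore the last term of (3.3) is at most
$$
\frac{8NM}q\sum_{l\ge1}\mathbb E\sum_k|r_k|\,|r_{k+l}|\,\mathbf 1\{X_{k+1},\dots,X_{k+l}\ne0\}.
$$
In any $\lceil2H\rceil$ steps the input visits $0$ with probability at least $1/2$. So, given the input up to time $k+1$, the indicator has mean at most $Ce^{-cl/H}$. By the Cauchy–Schwarz inequality and (2.2), the sum over $l$ is at most $CH$.

Thus $\mathcal J\le4H^2M^2+CNMH/q\le CN^3H/q$, where we used $HM\le2N/q$. Letting $n\to\infty$ and applying (2.3) gives the bound on $\Gamma$.

The second claim follows from Lemmas 2.1 and 3.1(a). Each of the successive intervals of length $T$ contains every triangle, so $q\ge1/T_*$. Lemma 3.1(b) gives $T_{**}\le C/(NH)$. This proves (3.1) for $N\ge31$. For smaller $N$ it follows from (1.1). ∎

## 4. Main result

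Let $f(x,y)$ be a strictly positive Lipschitz transition density on $[0,1]^2$, with invariant probability density $\varpi$. We consider inputs whose transition probabilities satisfy, uniformly,
$$
P_N(x,y)=N^{-1}f(x/N,y/N)+O(N^{-2}). \tag{4.1}
$$
In particular, $c/N\le P_N\le C/N$ for large $N$. In this section $C$ and $c$ depend only on this family of inputs.

For $0\le\alpha<\beta\le1$ with $w=\beta-\alpha<1$, set
$$
g_{\alpha\beta}(x,y)=f(x,y)+\sum_{n\ge1}\int_{[\alpha,\beta]^n}f(x,z_1)f(z_1,z_2)\cdots f(z_n,y)\,dz,
$$
$$
\psi_+=f(\beta,\beta)\,g_{\alpha\beta}(\alpha,\beta)\int_\beta^1\varpi(z)g_{\alpha\beta}(z,\alpha)\,dz,\qquad
\psi_-=f(\alpha,\alpha)\,g_{\alpha\beta}(\beta,\alpha)\int_0^\alpha\varpi(z)g_{\alpha\beta}(z,\beta)\,dz,
$$
$$
\kappa(\alpha,\beta)=\frac{2(\psi_++\psi_-)}{\beta-\alpha},\qquad \gamma=\frac1{16}\min\kappa. \tag{4.2}
$$
A step ends outside $[\alpha,\beta]$ with probability comparable to $1-w$. Hence $g_{\alpha\beta}$ is comparable to $1/(1-w)$, and $\kappa$ is comparable to $1/(w(1-w))$. Termwise estimation of the series shows that $\psi_\pm$ are Lipschitz away from $w=1$. So the minimum in (4.2) is attained and positive. Functions of $(\alpha,\beta)$ act on $\mathbb R^\Pi$ by multiplication by their values at $(a/N,b/N)$.

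Put $L=\ln N$ and $\Theta=N^4/L$. Fix a small $\epsilon>0$ and a Lipschitz function $\chi(w)\in[0,1]$ that equals $1$ on $[2\epsilon,1-2\epsilon]$ and vanishes outside $[\epsilon,1-\epsilon]$. A node is *inner* if its width lies in $[\epsilon N,(1-\epsilon)N]$. The symbols $O$ and $o$ refer to $N\to\infty$. They may depend on fixed parameters such as $\epsilon$, but they are uniform in the initial data.

We begin with a bound of the correct order.

**Lemma 4.1.** *For $N$ sufficiently large, depending on $\epsilon$,*
$$
\mathbb E\sum_k\|F_k\|^2\le CN^4,\qquad \Gamma\le C\Theta,\qquad \mathbb E\sum_k\langle(1-\chi)E_k,E_k\rangle\le C\epsilon\Theta .
$$

*Proof.* If $p=(a,b)$ is on at time $k$, then by (2.1) the next two inputs $a,b$ give $\Omega_{k+1}=\Lambda_p$. If it is off, the inputs $b,a$ do so. Hence
$$cN^{-4}\|F_k\|^2\le\mathbb E_k\langle u_{k+1},E_k\rangle^2\le2\,\mathbb E_k(r_k^2+r_{k+1}^2),$$
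which proves the first bound.

Fix an integer $m\ge1$. A step has length at most $\sqrt N$ with conditional probability at most $CN^{-1/2}$. Therefore, for large $N$,
$$
\mathbb E\sum_k\mathbf 1\{|X_{k+m+2}-X_{k+m+1}|\le\sqrt N\}\,\langle u_{k+m+1},E_k\rangle^2\le2+C(m+1)^2N^{-1/2}\le3. \tag{4.3}
$$

Let $p=(a,b)$ be on at time $k$; the other case is symmetric. Take $d=b-j$, where
$$1\le j\le j_p:=\max\{1,\min\{b-a-1,\lfloor\sqrt N\rfloor\}\}.$$
By (2.3), $E_k(p)$ is the alternating sum of $F_k(a',b')-F_k(a',d)$ over $a'\in\{a,a+1\}$ and $b'\in\{b-1,b\}$. Summing over the nonempty strips $\Sigma=\Sigma(a';d,b')$ among these four, we get from (2.4)
$$
\frac{E_k(p)^2}{4j(b-a)}\le\sum_\Sigma\frac{\langle\mathbf 1_\Sigma,E_k\rangle^2}{|\Sigma|}.
$$

Consider the event that exactly one of $X_{k+1},\dots,X_{k+m}$ equals $a'$, the others lie in $(a',d]$, and the next two inputs are $d,b'$. On this event $\Omega_{k+m+1}=\Sigma$, by (2.1). The events for different triples $(a',d,b')$, and their reflections, are disjoint. Each is used by at most four pairs $(p,j)$.

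The event has probability at least $cmN^{-3}$ in two cases:

- $m=1$ and $p$ is arbitrary;
- $m=\lceil1/\epsilon\rceil$ and $b-a\ge(1-2\epsilon)N$, since then $(1-C\epsilon)^m\ge c$.

In either case (4.3) gives, with the sum taken over the corresponding nodes,
$$
\mathbb E\sum_k\sum_p\Big(\frac m{b-a}\sum_{j\le j_p}\frac1j\Big)E_k(p)^2\le CN^3 .
$$
The coefficient in parentheses is at least $\frac m2\min\{N^{-1/2},L/(b-a)\}$. In the first case it is at least $cL/N$ for all nodes, and at least $cL/(\epsilon N)$ for nodes of width at most $2\epsilon N$. In the second case it is at least $cL/(\epsilon N)$. The remaining two bounds follow. ∎

To find the constant we use the symmetric matrix
$$
B=D\,\frac\chi\kappa\,D^{\top},\qquad 0\le B\le\gamma^{-1}I .
$$
A strip with an inner corner has at least $\epsilon N$ nodes. So step $k$ has at most $2|\Omega_k|/(\epsilon N)$ inner corners, and (2.5) gives
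$$
\|Bu_k\|=O(N^{-1/2}). \tag{4.4}
$$

Put $K=\lceil L^2\rceil$ and $J=\lfloor N/L^6\rfloor$. Call step $k$ *thin* if it has exactly one strip and $|X_{k+1}-X_k|\le J$. Let $\iota_k$ be the indicator of this event.

**Lemma 4.2.** *For every initial state and all deterministic vectors $E=DF$ and $h$ with $\|h\|\le1$,*
$$
\mathbb E\big[\iota_K\langle u_K,E\rangle\langle u_K,Bh\rangle\big]=\Theta^{-1}\langle\chi E,h\rangle+O(N^{-4}\ln L)\,\|F\|, \tag{4.5}
$$
$$
\mathbb E\big[\iota_K\langle u_K,Bh\rangle^2\big]=O(N^{-4}L), \tag{4.6}
$$
$$
\mathbb E\big[(1-\iota_K)\langle u_K,Bh\rangle^2\big]=O(N^{-4}\ln L). \tag{4.7}
$$

*Proof.* Write $Bh=DG$, where $G=(\chi/\kappa)D^\top h$ is supported on inner nodes and $\|G\|\le C$. Choose $\theta=\theta(\epsilon)<1$ that bounds the probability that a step avoids any given set of at least $\epsilon N/4$ levels. Note that $\theta^{K/2}$ decays faster than any power of $N$.

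**Frequency of thin strips.** Let $\epsilon N\le b-a\le(1-\epsilon/2)N$ and $1\le b-d\le J$. We claim that step $K$ is upward with the single strip $\Sigma(a;d,b)$ with probability
$$
N^{-3}\big(\psi_+(a/N,b/N)+O(J/N)\big). \tag{4.8}
$$
Let $s$ be the last time before $K$ with $X_s\ge b$, and let $s'$ be the last time before $K$ with $X_{s'}=a$. The event means that $s<s'$, the input lies in $[a,b)$ between $s$ and $s'$, it lies in $(a,d]$ between $s'$ and $K$, and $(X_K,X_{K+1})=(d,b)$.

The values $s<K/2$ contribute $O(\theta^{K/2})$. The weights $\varpi(z/N)/N$ are normalized and invariant under $P_N$ up to $O(1/N)$ in $\ell^1$. Since $P_N\ge c/N$, Doeblin's contraction shows that for $s\ge K/2$ the law of $X_s$ is within $O(1/N)$ of these weights in $\ell^1$.

Now fix $n_1=s'-s-1$ and $n_2=K-s'-1$. The corresponding probability, multiplied by $N^3$, approximates the $(n_1,n_2)$ term in the product of the two series defining $\psi_+$. Replace the sums by integrals one at a time. The endpoints move by $O(J/N)$, the kernel is Lipschitz, and each intermediate sum or integral has norm at most $\theta$. The error is therefore $O((n_1+n_2+1)\theta^{n_1+n_2}J/N)$. Summation proves (4.8).

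**Thin steps.** Extend $F$ and $G$ by zero outside $\Pi$, and put $\nabla_jF(a,b)=F(a,b)-F(a,b-j)$. Every upward thin strip with an inner corner satisfies the conditions of (4.8), and $|\Sigma(a;b-j,b)|=j(b-a)(1+O(J/N))$. Together with (2.5) and reflection, this gives (4.6).

It also shows that the upward steps contribute to (4.5) the amount
$$
N^{-4}\sum_{j\le J}\frac1j\sum_{p\in\Pi}\nabla_jF(p)\,\nabla_jV(p)+O(N^{-4}LJ/N)\|F\|,\qquad V=\frac{\psi_+}{w}\,G .
$$
Here we moved the Lipschitz factor $\psi_+/w$ inside $\nabla_j$. Let $(U_jV)(a,b)=V(a,b+j)$. Summation by parts gives
$$
\sum_{p\in\Pi}\nabla_jF\,\nabla_jV=\langle F,\,2V-U_jV-U_{-j}V\rangle-\sum_{b>N-j}F(a,b)V(a,b).
$$
The last sum is $O(J/N)\|F\|$, because $\psi_+=O(1-\beta)$.

The shifted terms produce no logarithm. Indeed, $V=\varphi D^\top h$, where $\varphi=\chi\psi_+/(w\kappa)$ vanishes near the diagonal and at $\beta=1$. Its extension by zero is therefore Lipschitz in $\beta$. Moreover $D^\top h=z-U_1z$ on $\Pi$, where $z(a,b)=h(a,b)-h(a-1,b)$ and $h$ is extended by zero. Hence $V=(I-U_1)(\varphi z)$ up to a vector of norm $O(1/N)$. By Abel summation, the operators $\sum_{j\le J}j^{-1}U_{\pm j}(I-U_1)$ have norm at most $2$. Thus $\|\sum_{j\le J}j^{-1}U_{\pm j}V\|=O(1)$.

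Adding the downward steps, we find that the left side of (4.5) equals
$$
N^{-4}\Big(\sum_{j\le J}\frac1j\Big)\langle F,\kappa G\rangle+O(N^{-4})\|F\|.
$$
Now $\langle F,\kappa G\rangle=\langle D(\chi F),h\rangle=\langle\chi E,h\rangle+O(1/N)\|F\|$. The harmonic sum is $L+O(\ln L)$, and $\|E\|\le4\|F\|$. This proves (4.5).

**Other steps.** Let $\ell\le K$ be the largest integer such that $X_{K-\ell},\dots,X_K$ lie in an interval of length $(1-\epsilon/2)N$. These values all avoid $[0,\epsilon N/4)$, or all avoid $(N-\epsilon N/4,N]$. The event $\ell=K$ therefore contributes $O(\theta^K)$ to (4.7).

Suppose $\ell<K$, and call the times $K-\ell,\dots,K+1$ the *window*. By Lemma 2.2(a), both coordinates of each corner of width at most $(1-\epsilon/2)N$ occur in the window. In particular, there are at most $2(\ell+2)$ inner corners.

Put $\delta=|X_{K+1}-X_K|$, $\phi(j)=(N/|j|)^{2/3}$ and $\phi(0)=0$. If the step is not thin and has an inner corner, we claim that
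$$
\frac1{|\Omega_K|}=O(N^{-2})\,\Xi,\qquad \Xi=1+\frac N\delta\mathbf 1\{\delta>J\}+\sum\phi(X_s-X_t)\,\phi(X_s-X_{t'}), \tag{4.9}
$$
where the sum is over distinct window times $s,t,t'$.

We always have $|\Omega_K|\ge\delta^2/2$, which settles the case $\delta>\epsilon N/2$. Otherwise, take the step to be upward and let its $i$th strip have an inner corner. Both corners of this strip have width at most $(1-\epsilon/2)N$, so $d_{i-1}$ and $d_i$ occur in the window. By (2.4), $|\Omega_K|\ge\epsilon N(d_i-d_{i-1})/2$. If there is only one strip, then $\delta>J$ and (4.9) follows. If there are several, one of $X_K,X_{K+1}$, say $d'$, differs from $d_{i-1}$ and $d_i$, and $|d_i-d'|\le\delta$. Combining the two lower bounds on $|\Omega_K|$ with exponents $2/3$ and $1/3$ gives
$$|\Omega_K|^{-1}=O(N^{-2})\,\phi(d_i-d_{i-1})\,\phi(d_i-d').$$
This proves (4.9).

Next, for an inner node $(a,b)$ and $l<K$,
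$$
\mathbb E\big[\Xi\,;\ \ell=l,\ a\text{ and }b\text{ occur in the window}\big]=O\big((l+2)^5\theta^lN^{-2}\ln L\big). \tag{4.10}
$$
To see this, mark two times at which the input equals $a$ and $b$, and mark the times appearing in one term of $\Xi$. At most five times are marked. Bound each transition into a marked time by $C/N$. Each unmarked window time up to $K$ contributes a factor $\theta$, because the input avoids one end of the range. Then sum over the marked values that are not fixed, using
$$\sum_{|j|\le N}\phi(j)=O(N),\qquad \sum_{J<|j|\le N}\frac N{|j|}=O(N\ln L).$$
A factor that joins the two fixed values is $O(1)$, since $b-a\ge\epsilon N$. For the same reason, $\sum_x\phi(x-a)\phi(x-b)=O(N)$. These bounds cover all positions of the fixed values and give (4.10).

Finally, by (2.5),
$$\langle u_K,DG\rangle^2\le\frac{2(\ell+2)}{|\Omega_K|}\sum_{\text{corners }p}G(p)^2.$$
Combining this with (4.9) and (4.10), and summing over $l$, proves (4.7). ∎

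**Lemma 4.3.** *Fix $t>0$ and put $n=\lfloor t\Theta\rfloor$. Let $h_k=E_k$ for all $k$, or let $h_k$ be a constant unit vector. Then, uniformly in this choice,*
$$
\mathbb E\sum_{k<n}r_k\langle u_k,Bh_k\rangle=\frac1\Theta\,\mathbb E\sum_{k<n}\langle\chi E_k,h_k\rangle+o(1).
$$

*Proof.* We modify the left side in three steps.

First, omit the terms with $k<K$ and replace $h_k$ by $h_{k-K}$. By (2.2) and (4.4), the error is $O(KN^{-1/2})$.

Second, omit the steps that are not thin. Condition at time $k-K$ and use (4.7). By the Cauchy–Schwarz inequality and (2.2), the error is $O((nN^{-4}\ln L)^{1/2})=o(1)$.

Third, replace $r_k$ by $\langle u_k,E_{k-K}\rangle$. Since $\mathbb E_k\iota_k\le CJ/N$,
$$\mathbb E\sum_{k\ge K}\iota_k\|E_k-E_{k-K}\|^2\le CK^2J/N=O(L^{-2}).$$
By (4.6) and the Cauchy–Schwarz inequality, the error is $O(1/L)$.

Now apply (4.5) conditionally at time $k-K$. By Lemma 4.1, the remainders add up to
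$$O(N^{-4}\ln L)\sum_{k<n}\mathbb E\|F_k\|=O\big(N^{-4}\ln L\,\sqrt{nN^4}\big)=o(1).$$
The $K$ terms missing from the right side contribute at most $K/\Theta$. ∎

We can now state the main result.

**Theorem 4.4.** *Let the input satisfy (4.1), and let $\gamma$ be given by (4.2). Then, as $N\to\infty$,*
$$
\mu=(\gamma+o(1))\frac{\ln N}{N^4},\qquad \Gamma=\Big(\frac1{2\gamma}+o(1)\Big)\frac{N^4}{\ln N}.
$$
*For every initial state and initial error, $\lambda\ge\mu$ almost surely.*

For these inputs, the theorem improves (1.1) by a factor of order at least $N^4\ln N$.

*Proof.* By Lemma 2.1, it suffices to bound $\Gamma$ and $\mu$ from above. Lemmas 2.1 and 4.1 give
$$
\mathbb E\|E_k\|^2\le Ce^{-ck/\Theta}. \tag{4.11}
$$

**Upper bound for $\Gamma$.** We have
$$\langle E_k,BE_k\rangle-\langle E_{k+1},BE_{k+1}\rangle=2r_k\langle u_k,BE_k\rangle-r_k^2\langle u_k,Bu_k\rangle.$$
Sum over $k<n=\lfloor t\Theta\rfloor$, and use $0\le B\le\gamma^{-1}I$, (4.4) and Lemma 4.3. This yields
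$$\frac2\Theta\,\mathbb E\sum_{k<n}\langle\chi E_k,E_k\rangle\le\frac1\gamma+o(1).$$
By Lemma 4.1 and (4.11),
$$\Gamma/\Theta\le1/(2\gamma)+C\epsilon+Ce^{-ct}+o(1).$$
Let $N\to\infty$, then $t\to\infty$ and $\epsilon\to0$.

**The mean error.** Apply Lemma 4.3 with constant $h_k$, noting that $\sum_{k<n}r_ku_k=E_0-E_n$. Lemma 4.1 and (4.11) then give
$$
\Big\|\frac1\Theta\sum_{k\ge0}\mathbb EE_k-BE_0\Big\|\le C\sqrt{t\epsilon}+Ce^{-ct}+o(1). \tag{4.12}
$$

Start from $S_0=\emptyset$, and let $0=\tau_0<\tau_1<\cdots$ be the visits of the input to $0$. The excursions between them are independent and identically distributed, with $\bar\tau=\mathbb E\tau_1\ge cN$ and $\mathbb E\tau_1^2\le CN^2$. Define the matrix $R$ by $\mathbb EE_{\tau_1}=RE_0$, so that $\mathbb EE_{\tau_i}=R^iE_0$.

In $\sum_k\mathbb EE_k$, replace $E_k$ by $E_{\tau_i}$ for $\tau_i\le k<\tau_{i+1}$. The sum becomes $\bar\tau\sum_iR^iE_0$. The mean time to the next visit to $0$ is always at most $CN$, so the error is at most $CN\,\mathbb E\sum_k|r_k|$. By (4.11) and the Cauchy–Schwarz inequality on blocks of length $\lceil\Theta\rceil$, this is at most $CN\sqrt\Theta=o(\Theta)$. Taking $t=\epsilon^{-1/2}$ in (4.12), we obtain
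$$
\|Q-B\|\le C\epsilon^{1/4}+o(1),\qquad Q=\frac{\bar\tau}\Theta(I-R)^{-1}. \tag{4.13}
$$

**An eigenvalue near $1$.** The matrix $Q$ need not be normal, so we compare traces. Fix $\gamma<\gamma''<\gamma'$. Choose an integer $s$ and a nonempty open subset of $\{0<\alpha<\beta<1\}$ on which $16(1-1/s)^2/\kappa\ge1/\gamma''$. For small $\epsilon$, we have $\chi=1$ on this set. For large $N$, it contains at least $c'M$ disjoint $s\times s$ squares of nodes, where $c'>0$ does not depend on $N$ or $\epsilon$.

For each square, let $h$ equal $(-1)^{a+b}/s$ on the square and zero elsewhere. These vectors are orthonormal. Since $|D^\top h|=4/s$ at $(s-1)^2$ nodes of the square, $\langle h,Bh\rangle\ge1/\gamma''$. By Jensen's inequality, $\operatorname{tr}B^m\ge c'M(\gamma'')^{-m}$ for every integer $m\ge1$.

Choose $m$ such that $c'(\gamma'')^{-m}\ge2(\gamma')^{-m}$. Then choose $\epsilon$ so small that (4.13) gives $\|Q^m-B^m\|\le(\gamma')^{-m}$ for large $N$. It follows that $\operatorname{tr}Q^m\ge M(\gamma')^{-m}$, so the spectral radius of $Q$ is at least $1/\gamma'$. Hence $R$ has an eigenvalue $\zeta$ with
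$$|1-\zeta|\le\gamma'\bar\tau/\Theta=o(1).$$

**Upper bound for $\mu$.** Fix $\eta\in(0,1)$ and let $k=\lfloor(1-\eta)i\bar\tau\rfloor$. By monotonicity of the error,
$$
|\zeta|^{2i}\le\|R^i\|^2\le\sup\mathbb E\|E_k\|^2+\mathbb P(\tau_i<k).
$$
Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
$$\mathbb P(\tau_i<k)\le\exp\Big(-\frac{i\eta^2\bar\tau^2}{2\,\mathbb E\tau_1^2}\Big)\le e^{-c\eta^2i}.$$
For large $N$ we have $|\zeta|^2>e^{-c\eta^2}$. Letting $i\to\infty$, we get
$$
\mu\le\frac{-\ln|\zeta|}{(1-\eta)\bar\tau}\le\frac{\gamma'+o(1)}{(1-\eta)\Theta}.
$$
Since $\gamma'>\gamma$ and $\eta$ are arbitrary, the theorem follows. ∎

A mean square rate could in principle be dictated by rare trajectories. On the time scale $\Theta$ this does not happen.

**Corollary 4.5.** *Let $S_0=\emptyset$. There are unit initial errors, depending on $N$, such that $\|E_{\lfloor t\Theta\rfloor}\|\to e^{-\gamma t}$ in probability for every $t\ge0$.*

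*Proof.* Choose $E_0$ to maximize $\Theta^{-1}\|\sum_k\mathbb EE_k\|$. By the preceding proof, the maximum is at least $1/\gamma-o(1)$. Put
$$Y(t)=\|E_{\lfloor t\Theta\rfloor}\|,\qquad y=(\mathbb EY^2)^{1/2},\qquad \Gamma_1=\Gamma/\Theta,\qquad z(t)=\Big(\Gamma_1^{-1}\int_t^\infty y^2\Big)^{1/2}.$$
The Markov property gives $z\le y$. Since $y^2=-2\Gamma_1zz'$, we have $0\le y-z\le-2\Gamma_1z'-y$. Thus
$$
\frac1\gamma-o(1)\le\int_0^\infty\mathbb EY\le\int_0^\infty y\le\int_0^\infty(-2\Gamma_1z')=2\Gamma_1z(0)\le2\Gamma_1\to\frac1\gamma .
$$
So $z(0)\to1$, and the functions $y-\mathbb EY$, $y-z$ and $2\Gamma_1z'+z$ tend to zero in $L^1(0,\infty)$. Hence $z\to e^{-\gamma t}$ locally uniformly. Also $\mathbb E(Y-y)^2=2y(y-\mathbb EY)$. Therefore $\mathbb E|Y-e^{-\gamma t}|\to0$ in $L^1$ on bounded intervals, and the monotonicity of $Y$ gives the claim. ∎

## 5. Examples

### 5.1. Bernoulli input

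Let the $X_k$ be independent and uniform; this is process A of [9]. Then $f=\varpi=1$ and $g_{\alpha\beta}=1/(1-w)$, so
$$
\psi_+=\frac{1-\beta}{(1-w)^2},\qquad\psi_-=\frac\alpha{(1-w)^2},\qquad\kappa=\frac2{w(1-w)} .
$$
The minimum of $\kappa$ is $8$, attained by the relays whose width is half of the input range. Hence $\gamma=1/2$ and
$$
\lambda\ge\mu\sim\frac{\ln N}{2N^4},\qquad\Gamma\sim\frac{N^4}{\ln N}.
$$

### 5.2. An input of optimal order

Consider the Markov input that moves from $x$ to $x+1$ when $x<N$, and jumps from $N$ to a uniformly chosen level in $\{0,\dots,N-1\}$. This *random sawtooth* traces the first-order reversal curves of [8] in random order.

**Theorem 5.1.** *(a) For every deterministic or random input and every $k$, there is a deterministic unit vector $E_0$ such that*
$$\mathbb E\|E_k\|^2\ge1-256(k+N)/N^3.$$
*In particular, every Markov input has $\Gamma\ge cN^3$, with an absolute constant $c>0$.*

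*(b) The random sawtooth has $\Gamma\le4N^2(N+1)+N$. Hence $\lambda\ge(1/8-o(1))N^{-3}$ almost surely.*

*Proof.* (a) We use Gao's union bound for projections [5] (see also [4]), whose proof is short. Put $\sigma=1-\|E_k\|^2=\sum_{j<k}r_j^2$. Then
$$\sigma\le2\langle E_0,E_0-E_k\rangle=2\sum_{j<k}r_j\langle u_j,E_0\rangle,$$
so $\sigma\le4\sum_{j<k}\langle u_j,E_0\rangle^2$.

At least $N^2/8$ nodes have width at least $N/2$. By Lemma 2.2(b), one of them, say $p$, is a corner of at most $32(k+N)/N^2$ of the first $k$ steps on average. Each such step has $|\Omega_j|\ge N/2$. Take $E_0=De_p/\|De_p\|$, where $e_p$ is the coordinate vector. Since $\|De_p\|\ge1$, (2.5) gives $\mathbb E\sum_{j<k}\langle u_j,E_0\rangle^2\le64(k+N)/N^3$.

(b) A cycle from $N$ to $a$ and back first switches $\Lambda_{aN}$, and then the disjoint strips $\Sigma(a;b-1,b)$, $a<b\le N$, whose union is $\Lambda_{aN}$. The cycle therefore acts as the orthogonal projection onto the complement of the span of the indicators of these strips. It reduces $\|E\|^2$ by
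$$\sum_{b>a}\frac{W(a,b)^2}{b-a},\qquad W(a,b)=\sum_{a\le a'<b}E(a',b).$$
Since $E(a,b)=W(a,b)-W(a+1,b)$, the mean reduction is at least $\|W\|^2/N^2\ge\|E\|^2/(4N^2)$. Each cycle takes at most $N+1$ steps, and the first begins within $N$ steps. Summing the geometric series gives the bound. ∎

For $N\ge3$ the random sawtooth never creates $\Lambda_{02}$, so $T=\infty$. Nevertheless, for large $N$ its identification time is shorter than that of any family (4.1).

## 6. Conclusions

The estimate of [9] can be improved by a factor of order $N^2$ under its original assumptions. For inputs with a positive Lipschitz transition density, the mean square rate is asymptotic to $\gamma N^{-4}\ln N$, where $\gamma$ is determined by the frequency of thin switching strips. The best identification time over all Markov inputs has order $N^3$.

The sharpness statements concern the mean square rate, the identification time, and typical trajectories on the time scale $N^4/\ln N$. For the almost sure rate $\lambda$ at fixed $N$ we have proved only lower bounds. Whether $\lambda\sim\mu$ remains open.
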